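# $C^1$ actions of mapping class groups and their congruence subgroups on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in genus at least 4, every orientation-preserving $C^1$ action on the circle of a finite-index subgroup of the mapping class group containing the Torelli group has finite image. Previously such actions were only known to be unfaithful, and only in genus at least 24. For the full mapping class group we obtain the optimal form of Parwani's theorem: with any number of punctures and boundary components, every $C^1$ action is trivial in genus at least 3 and factors through $\mathbb Z/10$ in genus 2.

## 1. Introduction

Let $S$ be a connected oriented surface of genus $g$ with finitely many punctures and boundary components. Its mapping class group $\mathrm{Mod}(S)$ fixes each puncture and fixes the boundary pointwise. Let $\hat S$ be the closed surface obtained by filling in all punctures and boundary components. The Torelli group $\mathcal I(S)$ is the kernel of the action on $H_1(\hat S;\mathbb Z)$. By a *congruence subgroup* we mean a finite-index subgroup of $\mathrm{Mod}(S)$ containing $\mathcal I(S)$. Examples are the level $m$ subgroups and the spin mapping class groups of closed surfaces.

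### Previous results

- Farb and Franks [FF1] proved that $C^2$ actions of $\mathrm{Mod}(S)$ on the circle are trivial when $g\ge3$ and $S$ is closed or once-punctured.
- Parwani [P1] proved that $C^1$ actions are trivial for every $S$ with $g\geq 6$.
- Mann and Wolff [MW] classified the continuous actions for a closed surface with one marked point, using torsion elements. They deduced that for this surface $C^1$ actions are trivial when $g\ge3$.
- Kim, Koberda and Rivas [KKR], following [BKK], proved that for $g\ge2$ no finite-index subgroup acts faithfully by $C^{1+\tau}$ diffeomorphisms with $\tau>0$.
- In class $C^1$, Parwani [P2] proved that if $S$ is closed and $g\ge24$, then no orientation-preserving action of a congruence subgroup is faithful. He conjectured there that all $C^1$ actions of finite-index subgroups have finite image when $g\ge3$.

### New results

**Theorem A.** *For $n\ge5$, every homomorphism from the braid group $B_n$ to $\mathrm{Diff}^1(S^1)$ has cyclic image. Consequently, for any number of punctures and boundary components, every $C^1$ action of $\mathrm{Mod}(S)$ on the circle is trivial if $g\ge3$, and factors through $\mathbb Z/10$ if $g=2$.*

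**Theorem B.** *Let $g\ge4$, with any number of punctures and boundary components, and let $\Gamma\le\mathrm{Mod}(S)$ be a congruence subgroup. Then every homomorphism $\Gamma\to\mathrm{Diff}^1_+(S^1)$ has finite cyclic image.*

Theorem A is sharp. The group $B_4$ and the genus 1 mapping class groups surject onto $\mathrm{PSL}_2(\mathbb Z)$, and the genus 2 groups surject onto $\mathbb Z/10$.

Theorem B proves Parwani's conjecture for orientation-preserving actions of congruence subgroups in genus at least 4. It fails in genus 2, where the level 2 subgroup surjects onto a nonabelian free group. We do not settle the case of proper congruence subgroups in genus 3. Nor do we treat arbitrary finite-index subgroups, for which the conclusion would imply Ivanov's conjecture that their abelianizations are finite.

The main tool for Theorem B is a stability theorem for normal subgroups (§4). We apply it to the point-pushing subgroups of subsurfaces (§5). It works for genus 2 subsurfaces, where the vanishing of first cohomology used in [P1, P2] fails. It forces separating twists to have order at most 2, and a colouring argument (§6) shows that the resulting involutions all coincide.

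Standard facts about mapping class groups, including generation by twists, change of coordinates, the Birman exact sequences and the lantern relation, are taken from [FM].

## 2. Groups acting on the circle

Call a group of circle homeomorphisms *elementary* if it preserves a probability measure. We use four known facts.

**(C1)** [Gh] On an elementary subgroup of $\mathrm{Homeo}_+(S^1)$, the rotation number $\mathrm{rot}$ is a homomorphism, and its kernel fixes the support of each invariant measure pointwise. Solvable groups are elementary. Finite subgroups of $\mathrm{Homeo}_+(S^1)$ are cyclic and act freely. In particular, two commuting involutions in $\mathrm{Homeo}_+(S^1)$ are equal.

**(C2)** (Thurston [Th]) A finitely generated subgroup of $\mathrm{Diff}^1_+(S^1)$ with a global fixed point and no nonzero homomorphism to $\mathbb R$ is trivial.

**(C3)** *If two countable subgroups of $\mathrm{Diff}^1_+(S^1)$ commute, one of them is elementary.* This is Parwani's observation [P1]. By Deroin, Kleptsyn and Navas [DKN], a non-elementary group contains an element whose fixed set is finite and nonempty. The other group preserves this set.

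**(C4)** [Gh, §5.2] A non-elementary action $\rho:G\to\mathrm{Homeo}_+(S^1)$ has a *proximal quotient* $\bar\rho$. This is a minimal action on a circle in which every proper closed arc has arbitrarily short images. It is obtained from $\rho$ by an equivariant map $p$, the composition of a monotone map and a finite covering.

For a normal subgroup $N\trianglelefteq G$, it follows that
$$\rho(N)\text{ is elementary}\iff\bar\rho(N)\text{ is elementary}\iff\bar\rho(N)=1. \tag{2.1}$$
Indeed, invariant measures push forward under $p$. The set of $\bar\rho(N)$-invariant probability measures is closed and $G$-invariant. If nonempty, it contains a Dirac mass by contraction, and then all Dirac masses by minimality. Finally, $\ker\bar\rho$ preserves the finite boundary of any fibre of $p$.

We also need the argument behind (C2). Let $N=\langle n_1,\dots,n_r\rangle$ act by orientation-preserving $C^1$ diffeomorphisms with $\mathrm{Fix}(N)\neq\emptyset$. Call the components of $S^1\setminus\mathrm{Fix}(N)$ *gaps*. For $x$ in a gap, put $d_x(n)=n(x)-x$, measured within that gap, and $|d_x|=\max_i|d_x(n_i)|>0$.

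**Lemma 2.1** (Thurston). *Suppose that points $x_j$ lying in gaps converge to $p\in\mathrm{Fix}(N)$, and that $n'(p)=1$ for all $n\in N$. Then a subsequence of $d_{x_j}/|d_{x_j}|$ converges pointwise to a nonzero homomorphism $N\to\mathbb R$.*

*Proof.* Pass to a subsequence that converges on the generators. By the mean value theorem,
$$d_x(nm)=d_x(n)+n'(\xi)\,d_x(m)$$
for some $\xi$ between $x$ and $m(x)$. Along the sequence, $n'(\xi)\to1$. This gives convergence on inverses and products, and additivity of the limit. ∎

## 3. Proof of Theorem A

The next lemma applies Thurston's argument along a chosen sequence of points, in the spirit of [Ca].

**Lemma 3.1.** *If $s,t\in\mathrm{Diff}^1_+(S^1)$ have a common fixed point and $sts=tst$, then $\mathrm{Fix}(s)=\mathrm{Fix}(t)$.*

*Proof.* Let $H=\langle s,t\rangle$ and let $z=(st)^3$, which is central in $H$. By symmetry, it suffices to rule out a fixed point of $s$ in a gap $J=(p,q)$ of $H$. Suppose there is one.

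For some $f\in\{z,s\}$, the fixed points of $f$ in $J$ accumulate at $p$. Indeed, if $z$ has a fixed point in $J$, use its $H$-orbit. Otherwise use the $z$-orbit of the fixed point of $s$. In particular $f'(p)=1$.

Since $s$ and $t$ are conjugate in $H$, any homomorphism $H\to\mathbb R$ that kills $f$ is zero. Hence $h'(p)=1$ for all $h\in H$. Lemma 2.1, applied to fixed points of $f$ tending to $p$, now gives a nonzero homomorphism killing $f$. This is a contradiction. ∎

**Braid groups.** It suffices to treat $B_5$, because a quotient of $B_n$ in which $\sigma_1=\sigma_2$ is cyclic. The commutator subgroup $B_5'$ is finitely generated and perfect [GL], and it preserves orientation. By (C2), we need only show that $B_5'$ has a global fixed point.

We use the same letters for braids and for their images. Put $\delta=\sigma_1\sigma_2\sigma_3\sigma_4$ and $\sigma_0=\delta\sigma_4\delta^{-1}$. With indices modulo 5, we have $\delta\sigma_i\delta^{-1}=\sigma_{i+1}$, and $\sigma_i$ commutes with $\sigma_{i\pm2}$. Since the $\sigma_i$ are conjugate, there are three cases.

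*Case 1: the $\sigma_i$ reverse orientation.* Each $Q_i=\mathrm{Fix}(\sigma_i)$ has two points. The maps $\sigma_1$ and $\sigma_2$ preserve $Q_4$, and by the braid relation they induce the same permutation of it. So $h=\sigma_1\sigma_2$ preserves orientation and has a fixed point.

As $h^3$ commutes with $\sigma_1$, the points of $Q_1$ are periodic for $h$, hence fixed by $h$. Since $h\sigma_1h^{-1}=\sigma_2$, we get $Q_1=Q_2$. Conjugating by $\delta$ shows that all the $Q_i$ coincide.

*Case 2: the $\sigma_i$ preserve orientation and have irrational rotation number.* Each has a unique invariant probability measure, and commuting generators have the same one. So the action is elementary, and $B_5'$ has a fixed point by (C1).

*Case 3: the $\sigma_i$ preserve orientation and have rational rotation number.* The set $P_i$ of periodic points of $\sigma_i$ is closed, and it meets every nonempty closed $\sigma_i$-invariant set.

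We claim that $P_1\cap P_2\ne\emptyset$. Otherwise $P_i\cap P_{i+1}=\emptyset$ for all $i$. Since $\sigma_0$ and $\sigma_2$ commute, there is a point $x\in P_0\cap P_2$. Let $J$ be the component of $S^1\setminus P_1$ containing $x$. Only finitely many components of $S^1\setminus P_1$ meet the compact set $P_2$, and $\sigma_4$ permutes them. Thus $\partial J\subset P_4$. Likewise $\sigma_3$ permutes the finitely many components meeting $P_0$, so $\partial J\subset P_3$. This contradicts $P_3\cap P_4=\emptyset$ and proves the claim.

Since $P_1\cap P_2$ is $\sigma_4$-invariant, there is a point $y\in P_1\cap P_2\cap P_4$. For $i=1,2$, the orbit of $y$ under the abelian group $\langle\sigma_i,\sigma_4\rangle$ is finite. The two generators have equal rotation numbers, so by (C1) the element $s_i=\sigma_4^{-1}\sigma_i$ fixes $y$. Moreover $s_1s_2s_1=s_2s_1s_2$.

Write $X_{ij}=\{x:\sigma_ix=\sigma_jx\}$. Lemma 3.1 gives $X_{14}=X_{24}\neq\emptyset$, and conjugation by $\delta^2$ gives $X_{13}=X_{14}$. When $\sigma_i$ and $\sigma_j$ commute, both preserve $X_{ij}$. So this common set is invariant under all four generators, and they agree on it. Hence $B_5'$ fixes it pointwise.

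**Mapping class groups.** If $g\ge2$, the twists about a chain of four curves define a homomorphism $B_5\to\mathrm{Mod}(S)$. So in any $C^1$ action, the twists about some pair of curves meeting once have the same image. By change of coordinates, this holds for every such pair.

Any two nonseparating curves are joined by a sequence in which consecutive curves meet once, and nonseparating twists generate $\mathrm{Mod}(S)$. So the image is cyclic. Finally, $H_1(\mathrm{Mod}(S);\mathbb Z)$ is $\mathbb Z/10$ for $g=2$ and zero for $g\ge3$ [Ko]. ∎

## 4. A stability theorem for normal subgroups

Call a finite-dimensional real representation $V$ of a group $G$ *expansive* if the following holds. For every finite-index subgroup $G_0\le G$ and every nonzero $v\in V$, there is $t\in[G_0,G_0]$ such that both $\|t^kv\|$ and $\|t^{-k}v\|$ grow exponentially as $k\to+\infty$.

This property passes to subrepresentations and finite direct sums. It implies that no nonzero vector is fixed by a finite-index subgroup.

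**Proposition 4.1.** *Let $G$ act on the circle by orientation-preserving $C^1$ diffeomorphisms. Let $N\trianglelefteq G$ be finitely generated and have a global fixed point. If $V=\mathrm{Hom}(N,\mathbb R)$ is expansive for the action $(tv)(n)=v(t^{-1}nt)$, then $N$ acts trivially.*

Applying a cone argument to displacement vectors is an idea from [Mc, BMNR, BKKT]; see also [Na]. Here the action need not be close to the identity, $G$ need not have a finite orbit, and no single element need act hyperbolically on all of $V$.

*Proof.* Suppose that $N$ acts nontrivially. The group $G$ permutes the gaps of $N$. We define a subgroup $G_0$, sets $U_\varepsilon$ and a scale $\ell$ in two cases.

1. If there are infinitely many gaps, let $G_0=G$. Let $U_\varepsilon$ be the union of the gaps shorter than $\varepsilon$, and let $\ell(x)$ be the length of the gap containing $x$.
2. If there are finitely many gaps, let $G_0$ be the stabilizer of one gap $(p,q)$. Let $U_\varepsilon=(p,p+\varepsilon)$ for small $\varepsilon$, and let $\ell=1$.

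Say that a sequence *escapes* if it eventually lies in each $U_\varepsilon$. Embed $V$ in $\mathbb R^r$ by evaluation on the generators $n_1,\dots,n_r$ of $N$, and set
$$w(x)=\ell(x)^{-1}\big(d_x(n_1),\dots,d_x(n_r)\big).$$
In the maximum norm, $0<|w(x)|\le1$.

*Linearization.* We claim that every escaping sequence has a subsequence $(x_j)$ such that, for some nonzero $v\in V$,
$$\frac{w(tx_j)}{|w(x_j)|}\longrightarrow tv\qquad\text{for all }t\in[G_0,G_0]. \tag{4.1}$$

We may assume $x_j\to p\in\mathrm{Fix}(N)$. Then $n'(p)=1$ for all $n\in N$. In case 1, this is because $p$ is not isolated in $\mathrm{Fix}(N)$. In case 2, it is because $n\mapsto\log n'(p)$ is a $G_0$-invariant element of $V$. Lemma 2.1 therefore gives (4.1) for $t=1$. For general $t$, we have
$$d_{tx}(n)=t'(\xi)\,d_x(t^{-1}nt),$$
with $\xi$ between $x$ and $t^{-1}nt(x)$. Along the sequence, $t'(\xi)\ell(x)/\ell(tx)\to1$. This follows from uniform continuity of $t'$ in case 1, and from $t'(p)=1$ in case 2. The claim follows.

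Fix a linear projection $\mathbb R^r\to V$, and let $u(x)$ be the image of $w(x)$. The function $u$ is bounded. Arguing by contradiction with (4.1), we see that for each $t\in[G_0,G_0]$ and $\eta>0$ there is $\varepsilon>0$ such that
$$\|u(tx)-t\,u(x)\|\le\eta\|u(x)\|\qquad(x\in U_\varepsilon). \tag{4.2}$$

*Choice of a half-orbit.* Fix an escaping sequence $(x_j)$ and a vector $v$ as in (4.1). Choose $t\in[G_0,G_0]$ for $v$ as in the definition of expansiveness. Given $\varepsilon$, for all large $j$ either the forward or the backward $t$-orbit of $x_j$ stays in $U_\varepsilon$.

In case 2 this follows from monotonicity. In case 1, let $E$ be the finite set of gaps of length at least $\varepsilon$. A gap whose two half-orbits both meet $E$ either belongs to a finite orbit meeting $E$, or lies between the first and last visits of an infinite orbit to $E$. There are only finitely many such gaps, and $x_j$ eventually avoids them.

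*The cone argument.* It remains to show that, for small $\varepsilon$ and large $j$, neither half-orbit can stay in $U_\varepsilon$. By symmetry we treat the forward one.

Write $V=V^+\oplus V^0$, where the summands correspond to the eigenvalues of $t$ of modulus $>1$ and $\le1$ respectively. Then $v^+\ne0$. Choose a norm and constants $1<\mu<\lambda$ such that $t$ expands $V^+$ by at least $\lambda$ and expands $V^0$ by at most $\mu$. Choose $C>0$ so that $v$ is interior to the cone
$$\mathcal C=\{y:\|y^0\|\le C\|y^+\|\}.$$
For sufficiently small $\eta$, the conditions $y\in\mathcal C$ and $\|y_1-ty\|\le\eta\|y\|$ imply that $y_1\in\mathcal C$ and $\|y_1^+\|\ge\mu\|y^+\|$.

Take $\varepsilon$ as in (4.2). For large $j$, $u(x_j)$ is a nonzero vector in $\mathcal C$. If the forward orbit of $x_j$ stayed in $U_\varepsilon$, then $u(t^kx_j)$ would be unbounded. This is a contradiction. ∎

## 5. Surface groups and surface braid groups

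### Simple loops

A *crossing pair* in the fundamental group of a surface is a pair of elements represented by simple loops that meet only at the interior base point and cross there. Both loops are nonseparating, and their commutator is conjugate to a separating simple loop.

**Lemma 5.1.** *Let $\pi$ be the fundamental group of a compact oriented surface of positive genus.*

*(a) The commutators of crossing pairs normally generate $[\pi,\pi]$.*

*(b) If $\varphi:\pi\to\mathrm{Homeo}_+(S^1)$ sends every nonseparating simple loop to an element of order dividing a fixed $M\geq1$, then its image is abelian.*

*Proof.* (a) Take a standard system of simple generators beginning with $a_1,b_1$. For each other generator $y$, sliding an end of $b_1$ over $y$ gives a simple loop of the form $b_1y^{\pm1}$ or $y^{\pm1}b_1$ that crosses $a_1$. Thus nonseparating simple loops generate $\pi$, and $a_1$ is central modulo the commutators of crossing pairs. Every nonseparating simple loop can serve as $a_1$, so the quotient is abelian.

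(b) We use a Euclidean algorithm, like the one behind [MW, §2.1]. Suppose that a crossing pair generates a subgroup $F$ with $\varphi(F)$ noncyclic. For every crossing pair $(a,b)$ generating $F$, both $\varphi(a)$ and $\varphi(b)$ are nontrivial of finite order, so they have no fixed points. They have lifts $\tilde a,\tilde b$ to $\mathbb R$ whose displacements lie in $(0,1)$ and whose translation numbers lie in $\frac1M\mathbb Z$. Choose the pair to minimize the sum of these two numbers.

The pair $(a,a^{-1}b)$ is also a crossing pair, being the image of $(a,b)$ under a Dehn twist. So $\varphi(a^{-1}b)$ has no fixed point, and we may assume $\tilde a<\tilde b$ everywhere. Then $\mathrm{id}<\tilde a^{-1}\tilde b<\tilde b$. The $M$-th powers of these maps are integer translations, so $\tilde a^{-1}\tilde b$ has strictly smaller translation number than $\tilde b$. This contradicts minimality.

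Hence every crossing pair has cyclic image, and (a) applies. ∎

**Lemma 5.2.** *Let $\Sigma$ be closed of genus at least 2, let $\pi=\pi_1(\Sigma,*)$, and let $\pi_m$ be the kernel of $\pi\to H_1(\Sigma;\mathbb Z/m)$, where $m\ge1$. Then $\mathrm{Hom}(\pi_m,\mathbb R)$ is an expansive representation of $\mathrm{Mod}(\Sigma,*)$.*

*Proof.* We use a homological version of Thurston's construction with two multitwists. Let $Y$ be the cover of $\Sigma$ corresponding to $\pi_m$. By Poincaré duality, the representation is $H_1(Y;\mathbb R)$. Write $\langle\cdot,\cdot\rangle$ for the intersection form.

By Lemma 5.1(a), $\pi_m$ is generated by conjugates of separating simple loops and by the $m$-th powers of standard generators. So $H_1(Y;\mathbb R)$ is spanned by components of preimages of simple closed curves.

For a simple closed curve $\alpha\subset\Sigma\setminus\{*\}$ whose preimage has components $\alpha_i$, put
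$$L_\alpha x=\sum_i\langle x,\alpha_i\rangle\alpha_i.$$
Let $G_0\le\mathrm{Mod}(\Sigma,*)$ have finite index. Since the cover is regular, for every sufficiently divisible $k$ some power of $T_\alpha$ lies in $G_0$ and acts as $1+kL_\alpha$.

Let $v\ne0$. Choose $\alpha$ with some $\langle v,\alpha_i\rangle\ne0$. Then $L_\alpha v\ne0$, because $\langle v,L_\alpha v\rangle=\sum_i\langle v,\alpha_i\rangle^2$. Next choose $\beta$ with some $\langle L_\alpha v,\beta_j\rangle\ne0$.

Let $Q$ be the matrix $(\langle\alpha_i,\beta_j\rangle)$. The vector $(\langle v,\alpha_i\rangle)_i$ is not in the kernel of $Q^T$. The singular value decomposition therefore gives $s>0$ and vectors $e,f$ with
$$Qf=se,\qquad Q^Te=sf,\qquad \sum_i e_i\langle v,\alpha_i\rangle\ne0.$$
Define $\phi(x)=\big(\sum_i e_i\langle x,\alpha_i\rangle,\ \sum_j f_j\langle x,\beta_j\rangle\big)\in\mathbb R^2$. Then $\phi(v)\neq0$, and $\phi$ intertwines $1+kL_\alpha$ and $1+kL_\beta$ with
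$$\begin{pmatrix}1&0\\ ks&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&-ks\\0&1\end{pmatrix}.$$

For $ks\ge2$ these matrices generate a discrete free group of rank two. Its commutator subgroup contains two hyperbolic matrices with no common eigenvector. For one of them, $\phi(v)$ is not an eigenvector. A corresponding $t\in[G_0,G_0]$ makes $\phi(v)$, and hence $v$, grow exponentially in both directions. ∎

### Surface braid groups

For a compact surface $X$ of positive genus, put
$$\mathcal B(X)=\ker\big(\mathrm{Mod}(X)\to\mathrm{Mod}(\hat X)\big).$$
For a boundary component $y$, let $\mathcal P_y\le\mathcal B(X)$ be the kernel of the map that caps $y$ alone with a disk. It is generated by $T_y$ and the pushes of $y$ along loops. The groups $\mathcal P_y$ together generate $\mathcal B(X)$.

Suppose that $X$ has genus $h\ge2$ and $n\geq1$ boundary components. We use the following facts.

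- $\mathcal P_y$ is the fundamental group of the unit tangent bundle of $X\cup_y D^2$, with fibre $T_y$.
- The quotient of $\mathcal B(X)$ by the boundary twists is the pure braid group of $\hat X$ on $n$ strands. In particular, $\mathcal B(X)$ is finitely generated.
- Recording the strands separately gives a surjection $\mathcal B(X)\to\pi_1(\hat X)^n$. By Goldberg's theorem [Go], its kernel is generated by the boundary twists and the twists about curves that bound a pair of pants with two boundary components.

**Lemma 5.3.** *Let $X$ be compact of genus $h\ge1$.*

*(a) If a curve $x$ bounds a pair of pants with boundary components $y,z$ of $X$, then*
$$s_x:=T_xT_y^{-1}T_z^{-1}=[u,u']^{\pm1}\quad\text{for some }u\in\mathcal P_y,\ u'\in\mathcal P_z.$$

*(b) If $h\ge2$, every boundary twist has finite order in $H_1(\mathcal B(X);\mathbb Z)$.*

*Proof.* These are framed versions of the standard surface braid relations.

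(a) Let $u$ and $u'$ push $y$ and $z$ along simple loops $a$ and $b$ that meet once transversally. Pushing $y$ along $a$ changes $b$ by inserting one loop around $y$. So, up to boundary twists, $[u,u']$ pushes $z$ once around $y$. That is,
$$[u,u']^{\pm1}=T_{x'}T_y^kT_z^l$$
for a curve $x'$ bounding a pair of pants with $y$ and $z$. After conjugating, we may assume $x'=x$. The commutator lies in both normal subgroups $\mathcal P_y$ and $\mathcal P_z$. Capping $y$ gives $l=-1$, and capping $z$ gives $k=-1$.

(b) Lift the standard relation $\prod_i[a_i,b_i]\prod_j e_j=1$ of $\pi_1(X\cup_yD^2)$ to $\mathcal P_y$, lifting each boundary loop $e_j$ to an element of the form $s_x^{\pm1}$. By (a), this expresses some $T_y^k$ as a product of commutators in $\mathcal B(X)$. Capping the other boundary components kills these $s_x$ and gives the standard relation for the unit tangent bundle of $\hat X$. Thus $|k|=2h-2\neq0$. ∎

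**Proposition 5.4.** *Let $X$ be compact of genus at least 2 with nonempty boundary. Let $G\le\mathrm{Mod}(X)$ be a finite-index subgroup containing $\mathcal B=\mathcal B(X)$, and let $\rho:G\to\mathrm{Diff}^1_+(S^1)$ be a homomorphism. If $\rho(\mathcal B)$ is elementary, then it is finite cyclic.*

*Proof.* Put $\pi=\pi_1(\hat X)$, and let $D$ be the kernel of $\mathcal B\to\pi^n$. It is generated by the boundary twists, which are central, and the elements $s_x$.

By Lemma 5.3, every homomorphism $\mathcal B\to\mathbb R$ factors through $\pi^n$. By Lemma 5.2 with $m=1$, no nonzero one is $G$-invariant. Since $\mathrm{rot}\circ\rho:\mathcal B\to\mathbb R/\mathbb Z$ is a $G$-invariant homomorphism, its image is finite, say of order $m$. Its kernel $N$ is finitely generated and normal in $G$, and it has a global fixed point by (C1). It contains every $s_x$.

We claim that every homomorphism $v:N\to\mathbb R$ kills $N\cap D$. For a boundary component $y$, the transfer of $v$ to $\mathcal B$ takes the value $m\,v(T_y^m)$ on the central element $T_y^m$. Lemma 5.3(b) gives $v(T_y^m)=0$.

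Now let $x$ cut off a pair of pants as in Lemma 5.3(a), and let $X'$ be the other side of $x$. The same transfer argument, applied to the preimage of $N$ in $\mathcal B(X')$, gives $v(T_x^m)=0$. Hence $v(s_x)=0$, and the claim follows.

The image of $N$ in $\pi^n$ is normal with cyclic quotient of order dividing $m$. So it contains $(\pi_m)^n$ with finite index. We obtain a $G$-equivariant embedding
$$\mathrm{Hom}(N,\mathbb R)\hookrightarrow\mathrm{Hom}(\pi_m,\mathbb R)^{\oplus n}.$$
On each summand, $G$ acts through a surjection onto a finite-index subgroup of $\mathrm{Mod}(\hat X,*)$. By Lemma 5.2 and Proposition 4.1, $\rho(N)=1$. ∎

## 6. When separating twists act as involutions

In this section $S$ is compact of genus $g\ge4$ with one boundary component. A *handle* is a curve bounding a one-holed torus, and a *system* is a set of $g$ handles bounding disjoint tori. A *genus $k$ piece* is a subsurface of genus $k$ with one boundary component. Let $\mathcal K\le\mathcal I(S)$ be the Johnson kernel, the subgroup generated by separating twists.

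We use the following theorem of Church and Putman [CP, §4]; see also [CEP].

> Given a system, there is for each triple of its handles a genus 3 piece that contains those three and is disjoint from the others, such that the Torelli groups of these pieces generate $\mathcal I(S)$.

We also need a symplectic analogue of the Kochen–Specker theorem; compare [BMR]. A *plane* in the standard symplectic lattice $\mathbb Z^6$ is the span of vectors $a,b$ with $\langle a,b\rangle=1$.

**Lemma 6.1.** *There is no $\{0,1\}$-valued function $q$ on the planes of $\mathbb Z^6$ whose sum over every triple of mutually orthogonal planes is 1.*

*Proof.* Suppose that $q$ exists, and write $q(a,b)$ for its value on the span of $a,b$. If $(a,b)$ and $(x,y)$ are orthogonal symplectic pairs, then so are $(a,b+x)$ and $(x,y+a)$. The two configurations span the same sublattice, so
$$q(a,b+x)-q(a,b)=q(x,y)-q(x,y+a). \tag{6.1}$$

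Fix a symplectic basis $a_i,b_i$. For $u\in\mathbb Za_2+\mathbb Za_3$, put
$$\Delta(u)=q(a_1,b_1+u+a_2)-q(a_1,b_1+u).$$
Let $(u',y)$ be either $(a_3,\,b_2)$ or $(a_2+a_3,\,b_2-b_3)$. Add a multiple of $a_1$ to $y$ to make it orthogonal to $b_1+u$. Then $(a_2,y)$ is a symplectic pair orthogonal to both $(a_1,b_1+u)$ and $(a_1,b_1+u+u')$. By (6.1), $\Delta(u+u')=\Delta(u)$.

Thus $\Delta$ is invariant under translation by $a_3$ and by $a_2+a_3$, hence by $a_2$. So $k\mapsto q(a_1,b_1+ka_2)$ is affine. Being bounded, it is constant.

The basis was arbitrary. Hence $q(a,b)$ is unchanged when a primitive vector orthogonal to both $a$ and $b$ is added to either of them. Therefore
$$q(a_1,b_1)=q(a_1,b_1+b_2)=q(a_2,b_1+b_2)=q(a_2,b_2).$$
Likewise $q(a_1,b_1)=q(a_3,b_3)$. This gives $3q(a_1,b_1)=1$, which is impossible. ∎

**Proposition 6.2.** *Let $\varphi:\mathcal I(S)\to\mathrm{Homeo}_+(S^1)$ be a homomorphism, and write $\tau(c)=\varphi(T_c)$. Suppose that $\tau(c)^2=1$ for every handle $c$. Suppose also that $\tau(\partial R)=\tau(c_1)\tau(c_2)$ whenever $c_1,c_2$ bound disjoint tori in a genus 2 piece $R$. Then $\varphi(\mathcal K)$ has order at most 2.*

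*Proof.* The lantern relation and induction on $k$ give
$$\tau(\partial Y)=\tau(c_1)\cdots\tau(c_k) \tag{6.2}$$
whenever $c_1,\dots,c_k$ bound disjoint tori in a genus $k$ piece $Y$. So $\varphi(\mathcal K)$ is generated by the images of twists about handles.

Call a handle $c$ *active* if $\tau(c)\ne1$. We may assume that an active handle exists. By (C1), the active handles of one system all give the same involution.

We claim that in some system the number of active handles is neither 0 nor 2. Suppose not. Take a system $c_1,\dots,c_g$ in which exactly $c_1$ and $c_2$ are active. Let $Y$ be a genus 3 piece containing $c_2,c_3,c_4$ and disjoint from the other handles. Any three handles bounding disjoint tori in $Y$ can replace $c_2,c_3,c_4$ in the system, so exactly one of the three is active.

A handle in $Y$ determines a plane in $H_1(Y;\mathbb Z)$, namely the homology of its torus. We now use change of coordinates and the surjectivity of mapping class groups onto symplectic groups. They show that every orthogonal triple of planes comes from disjoint tori. They also show that two handles with the same plane differ by an element of $\mathcal I(Y)$, so one is active exactly when the other is. Activity therefore defines a function forbidden by Lemma 6.1. This proves the claim.

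Take a system as in the claim, and let $\iota$ be the involution given by its active handles. Consider one of the associated Church–Putman pieces $Y$.

- If an active handle of the system lies outside $Y$, then $\iota$ commutes with $\varphi(\mathcal I(Y))$.
- Otherwise the system has one or three active handles, all in $Y$. Then $\tau(\partial Y)=\iota$ by (6.2), and again $\iota$ commutes with $\varphi(\mathcal I(Y))$.

Thus $\iota$ is central in $\varphi(\mathcal I(S))$. By (C1), $\tau(c)\in\{1,\iota\}$ for every handle $c$. ∎

## 7. Proof of Theorem B

Let $\rho:\Gamma\to\mathrm{Diff}^1_+(S^1)$ be a homomorphism. By (C1), it suffices to show that its image is finite.

Capping a boundary component with a disk or a punctured disk induces a surjection of mapping class groups, and congruence subgroups pull back to congruence subgroups. So we may assume that $S$ is compact with nonempty boundary.

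For a subsurface $X$, let $\Gamma_X$ be the preimage of $\Gamma$ in $\mathrm{Mod}(X)$. It has finite index, and we denote its action by $\rho$ as well. If each boundary component of $X$ is null-homologous in $\hat S$, then $\mathcal B(X)$ acts trivially on $H_1(\hat S)$. In that case $\mathcal B(X)\le\Gamma_X$. This applies to all the subsurfaces below.

In Steps 1–5, **$S$ has one boundary component.**

### Step 1. Separating twists

*Let $X$ be one side of a separating curve $z$. If $X$ has genus at least 2 and $\rho(\Gamma_X)$ is elementary, then $\rho(T_z)^2=1$.*

By Proposition 5.4, $\rho(T_z)$ has finite order. Choose a pair of pants in $X$ bounded by $z$ and separating curves $x,y$, such that the subsurfaces beyond $x$ and beyond $y$ both have positive genus.

Apply Lemma 5.3(a) to the union of the pair of pants with each of these two subsurfaces in turn. It shows that both $T_xT_y^{-1}T_z^{-1}$ and $T_yT_x^{-1}T_z^{-1}$ lie in $[\Gamma_X,\Gamma_X]$. So does their product $T_z^{-2}$. Thus $\rho(T_z)^2$ has finite order and rotation number zero, so it is trivial.

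Combining this with (C3) gives
$$\rho(T_z)^2=1\quad\text{whenever both sides of }z\text{ have genus at least 2}. \tag{7.1}$$

In Steps 2–4, $R$ is a genus 2 piece, $c_1,c_2$ are handles bounding disjoint tori in $R$, and $T_i=T_{c_i}$.

### Step 2. The element $\rho(T_1T_2)^2$ commutes with $\rho(\Gamma_R)$

Choose a genus 3 piece $Y\supset R$ and a handle $c_3$ in $Y\setminus R$. The lantern relation reads
$$T_{\partial R}\,T_e\,T_f=T_1T_2T_3T_{\partial Y},$$
where $e$ and $f$ also bound genus 2 pieces. Let $p,q,r$ be the images of the three twists on the left. Since $g\ge4$, (7.1) gives $p^2=q^2=r^2=1$.

The product $w=pqr$ commutes with $p$, $q$ and $r$, so $(pq)^2=(wr)^2=w^2$. Conjugation by $p$ inverts $pq$ and fixes $w$, so $w^4=1$. Hence $\langle p,q\rangle$ is finite, and therefore cyclic. It follows that $w^2=(pq)^2=1$.

Thus $\rho(T_1T_2)^2=\rho(T_3T_{\partial Y})^{-2}$, and $T_3T_{\partial Y}$ is supported outside $R$.

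### Step 3. The group $\rho(\mathcal B(R))$ is finite cyclic

By Proposition 5.4, it suffices to show that this group is elementary. Suppose not, and let $\bar\rho$ be the proximal quotient of the action of $\Gamma_R$.

The elements of $\Gamma_R$ whose images centralize $\rho(\mathcal B(R))$ form a normal subgroup $C$. By (C3) and (2.1), $\bar\rho(C)=1$. In particular $\bar\rho(T_{\partial R})=1$. So on $\mathcal B(R)$, the action $\bar\rho$ factors through the point-pushing group $\pi=\pi_1(\hat R,*)$.

The curves $c_1,c_2$ are the two push-offs of a separating simple loop $c\in\pi$, whose push is $(T_1T_2^{-1})^{\pm1}$. Write $\pi=F_1*_{\langle c\rangle}F_2$, where $F_i$ is the free group of rank two on the side of $c_i$. Pushes along loops of $F_1$ commute with $T_2$, and pushes along loops of $F_2$ commute with $T_1$. Together with Step 2, this shows that $T_1^2,T_2^2\in C$.

So $\bar\rho(T_1)$ and $\bar\rho(T_2)$ commute and have order at most 2. Suppose that they differ. By (C1) one of them is trivial, say $\bar\rho(T_1)$. Then $\bar\rho(c)=\bar\rho(T_2)$ is an involution commuting with $\bar\rho(F_1)$. Since $c$ is the commutator of a basis of $F_1$, the group $\bar\rho(F_1)$ is nilpotent, hence elementary. So $\bar\rho(c)$ has rotation number zero, which is impossible for an involution.

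Thus $\bar\rho(c)=1$. This holds for every choice of $c_1,c_2$, so $\bar\rho$ kills every separating simple loop. By Lemma 5.1(a), $\bar\rho(\mathcal B(R))$ is abelian. By (2.1), $\rho(\mathcal B(R))$ is elementary, contrary to our assumption.

### Step 4. Relations among handle twists

Let $Z$ be $R$ with the torus bounded by $c_2$ removed. It is a torus with two boundary components, $y=c_2$ and $z=\partial R$. Lemma 5.3(a), applied to $Z$, gives
$$T_1T_2^{-1}T_{\partial R}^{-1}=[u,u']^{\pm1},\qquad u\in\mathcal P_y,\quad u'\in\mathcal P_z.$$

Capping $z$ produces a one-holed torus, for which the kernel of capping $y$ is $\langle T_y\rangle$. Hence $u\in\mathcal P_z\langle T_y\rangle$. As $T_y$ is central in $\mathrm{Mod}(Z)$, the commutator lies in $[\mathcal P_z,\mathcal P_z]$. The group $\mathcal P_z$ maps into $\mathcal B(R)$, whose image is abelian by Step 3. Therefore
$$\rho(T_1)=\rho(T_2)\,\rho(T_{\partial R}). \tag{7.2}$$

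By (7.1) and (7.2), $\rho(T_c)^2$ is the same for all handles $c$ in one system. Fix a standard system $\mathbf c$. Each standard twist generator $s$ of $\mathrm{Mod}(S)$ moves at most two of its handles. So for all $\gamma\in\mathrm{Mod}(S)$, the systems $\gamma\mathbf c$ and $\gamma s^{\pm1}\mathbf c$ share a handle. It follows by induction on word length that
$$\omega=\rho(T_c)^2$$
is the same for all handles $c$ in $S$. In particular, $\omega$ is central in $\rho(\Gamma)$.

### Step 5. Conclusion for one boundary component

We use three published results.

- $\mathcal I(S)/\mathcal K$ is abelian (Johnson [J]).
- For $g\geq2$, every action of a finite-index subgroup of $\mathrm{Sp}_{2g}(\mathbb Z)$ on the circle by homeomorphisms has finite image (Witte [W]).
- For $g\ge3$, every finite-index subgroup of $\mathrm{Mod}(S)$ containing $\mathcal K$ has finite abelianization (Putman [Pu]).

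Suppose that $\rho(\Gamma)$ is not elementary, and let $\bar\rho$ be its proximal quotient. By (2.1), the central element $\omega$ acts trivially in the quotient. By (7.2), Proposition 6.2 then applies to $\bar\rho$, so $\bar\rho(\mathcal K)$ has order at most 2. Hence $\bar\rho(\mathcal I(S))$ is solvable, and therefore trivial by (2.1). Witte's theorem now says that $\bar\rho(\Gamma)$ is finite, which contradicts minimality.

So $\rho(\Gamma)$ is elementary. Step 1, applied to the larger side of a handle, gives $\omega=1$. Proposition 6.2 now applies to $\rho$ itself, so $\rho(\mathcal K)$ is finite.

Let $H\le\rho(\Gamma)$ have finite index. Any homomorphism $H\to\mathbb R$ kills the finite group $H\cap\rho(\mathcal K)$, so it descends to $H\rho(\mathcal K)/\rho(\mathcal K)$. This group is a quotient of a finite-index subgroup of $\mathrm{Mod}(S)$ containing $\mathcal K$. By Putman's theorem, $\mathrm{Hom}(H,\mathbb R)=0$.

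Taking $H=\rho(\Gamma)$ shows that the rotation number homomorphism has finite image. Its kernel has finite index and a global fixed point, so it is trivial by (C2). Thus $\rho(\Gamma)$ is finite.

### Step 6. Several boundary components

Now let $S$ have any positive number of boundary components. For every subsurface $S_0$ of genus $g$ with one boundary component, $\Gamma_{S_0}$ is a congruence subgroup. So $\rho(\Gamma_{S_0})$ is finite by Step 5. Since $\mathrm{Mod}(S_0)$ surjects onto $\mathrm{Mod}(\hat S)$ and $\mathcal B(S)\le\Gamma$, we have
$$\Gamma=\mathcal B(S)\cdot\Gamma_{S_0}. \tag{7.3}$$

Every nonseparating curve lies in some such $S_0$, and there are finitely many $\Gamma$-orbits of nonseparating curves. So there is $M\ge1$ such that $T_a^M\in\ker\rho$ for every nonseparating curve $a$.

Suppose that $\rho(\Gamma)$ is not elementary, and let $\bar\rho$ be its proximal quotient. For each boundary component $y$, the central element $T_y$ lies in $\ker\bar\rho$ by (2.1). So on $\mathcal P_y$, the action $\bar\rho$ factors through $\pi_1(S\cup_yD^2)$.

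The push along a nonseparating simple loop has the form $T_aT_b^{-1}$, with $a,b$ disjoint and nonseparating. Its image therefore has order dividing $M$. By Lemma 5.1(b), $\bar\rho(\mathcal P_y)$ is abelian, hence trivial by (2.1). Thus $\bar\rho(\mathcal B(S))=1$. By (7.3), $\bar\rho(\Gamma)$ is finite, which contradicts minimality.

So $\rho(\Gamma)$ is elementary. By Proposition 5.4, $\rho(\mathcal B(S))$ is finite. By (7.3), $\rho(\Gamma)$ is finite. ∎
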